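\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\T}{\operatorname{T}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HJ}{\operatorname{HJ}}
\newcommand{\kpl}{\mathrm{KP}\ell_0}
\newcommand{\St}{(\mathrm{St})}
\newcommand{\pica}[1]{\Pi^1_{#1}\mbox{-}\mathrm{CA}_0}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\mbox{ }\hfill$\Box$\vspace{2ex}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}

\begin{document}

\title{$\Sigma_1$-Elementarity and Taranovsky's Main Ordinal Notation System}
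\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that Taranovsky's main ordinal notation system is well-founded, and that a single $\Sigma_1$-elementary pair
$L_\al\prec_{\Sigma_1}L_{\al^++1}$ suffices for the proof. The order type of the system, conjectured to reach the proof-theoretic
ordinal of second order arithmetic, is therefore smaller than the proof-theoretic ordinal of $\pica{2}$.
\end{abstract}

\section{Introduction}
Since Gentzen, the strength of a theory has been measured by the recursive well-orderings that it can recognize as such.
The notation systems used for this purpose grow rapidly in complexity, as one sees on passing from the systems surveyed by Pohlers
\cite{P98} to Rathjen's system for parameter-free $\Pi^1_2$-comprehension \cite{R05}. Several systems with very short definitions have been
proposed as candidates for much stronger theories, among them Carlson's patterns of resemblance \cite{C01}, the Bashicu matrix system
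(see \cite{H23}), and the systems of Taranovsky \cite{T18}. Each proposal raises two questions: whether the ordering is well-founded, and
whether it is as long as intended. We answer both for Taranovsky's main system, the first positively and the second negatively.

\subsection*{\boldmath The function $C$ and the main system\unboldmath}
Taranovsky's terms are built from constants by one binary symbol $C$. The intended meaning of $C(a,b)$ is the least ordinal above $b$ that has
degree at least $a$. Terms are compared lexicographically in postfix form, so all the content of a system lies in the choice of its
\emph{standard} terms. In the $n$-th system $\T_n$, the term $C(a,b)$ is admitted only if $a$ is \emph{$n$-built from below}. Roughly, a descent
through the subterms of $a$ may meet a new maximum at most $n$ times before it falls below $C(a,b)$. The case $n=1$ is the familiar condition
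behind notations for the Bachmann-Howard ordinal. The \emph{main system} $\T$ is the direct limit of the $\T_n$.
Definitions are given in Section \ref{prelimsec}.

The system was introduced in 2012, with the conjecture that it is a well-ordering which reaches full second order arithmetic \cite{T12}.
In 2016 Taranovsky suggested that it might exceed $\mathrm{ZFC}$, and named the lack of a well-foundedness proof as a key issue \cite{T16}.
See also Section 5 of \cite{T18}. In Section 8 of \cite{T18} he used large cardinals to prove the well-foundedness of a weakened relative of
the main system. In 2020 he announced a proof, from the $\Pi^1_1$-soundness of $\pica{2}$, for a system that he conjectures to match $\pica{2}$
\cite{T20}. We know that proof only from its announcement, and we know of no earlier proof for the main system. In any case, the
hypothesis used in \cite{T20} is unprovable in $\pica{2}$, whereas ours is provable there. Doubts about the conjectured strength have been
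voiced informally in online discussions, to our knowledge without proof.

\subsection*{Well-foundedness and an upper bound}
Let $\kpl$ be the set theory of a universe that is a limit of admissible sets, with foundation restricted to sets.
It is called $\mathrm{KP}\ell^r$ in \cite{P98} and is conservative over $\pica{1}$. We write $\al^+$ for the least admissible ordinal above $\al$
and consider the axiom
\[\St\qquad\mbox{there is a recursively inaccessible ordinal $\al$ such that } L_\al\prec_{\Sigma_1}L_{\al^++1}.\]

\begin{theo}\label{maintheo}
The main system $\T$, and hence every $\T_n$, is well-ordered. This is provable in $\kpl+\St$.
\end{theo}

As usual, $|S|$ denotes the supremum of the order types of the primitive recursive well-orderings that the theory $S$ proves to be well-ordered.

\begin{cor}\label{maincor}
$\pica{2}$ proves that $\T$ is well-ordered. The order type of $\T$ and the sum of the order types of all $\T_n$ are both strictly smaller than
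\[|\kpl+\St|\le|\pica{2}|.\]
In particular, the main system does not reach the proof-theoretic ordinal of second order arithmetic or that of $\mathrm{ZFC}$.
\end{cor}

We also obtain a general well-foundedness criterion, Theorem \ref{generaltheo}, which covers the systems $\T_n$ over any well-ordered set of
constants. We prove no matching lower bound, and we make no claim about the passthrough and iterated variants in Sections 7 and 8 of \cite{T18}.

\subsection*{\boldmath Connectivity components and $\Sigma_1$-elementarity\unboldmath}
Our proof has parallels with Wilken's description \cite{W21} of the structure ${\cal R}_2$ of pure $\Sigma_1$- and $\Sigma_2$-elementarity on the ordinals,
which continues \cite{C99,CW12}. There an ordinal is located by its \emph{tracking chain}, the sequence of nested connectivity components in which
it lies. Elementarity amounts to the possibility of copying finite sets downward (Proposition 1.6 of \cite{W21}). It is refuted by extracting
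from the tracking chain a finite set that is \emph{incompressible}, that is, has no such copy (Claim 4.3 of \cite{W21}).

A similar opposition appears here in the reverse direction. If $\T$ were ill-founded, it would have gaps. We introduce a connectivity relation on gaps,
which says that all terms just above one gap have subterms just above another. The condition of being built from below forces every component of
this relation to contain a smaller one, and nested components have a component as their limit. A gap thus produces a tracking chain that runs
through all ordinals, and each of its successor stages is incompressible. One $\Sigma_1$-elementary pair is enough to rule this out.

Our components and tracking chains are analogues of those in \cite{W21}, and no theorem about ${\cal R}_2$ is needed. The final reflection step is the
standard way of closing a non-monotone inductive definition, see Richter and Aczel \cite{RA74}. Arai \cite{A10} used such definitions in
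well-foundedness proofs for other notation systems. Hunter \cite{H23} used elementary pairs of levels of $L$, in a different way, for the Bashicu
matrix system.

\subsection*{Organization of the article}
Section \ref{prelimsec} defines the systems and restates standardness as a bound on the number of records along paths of subterms.
Section \ref{compsec} develops gaps and components. Section \ref{mainsec} proves well-foundedness and then the upper bound.
Only the upper bound relies on results from the literature, and these are standard facts on hyperjumps, admissible sets, and $\beta_2$-models.

\section{Preliminaries}\label{prelimsec}

\subsection{Terms, paths, and records}
Let $K$ be a well-ordered set of constants. \emph{Terms over $K$} are built from $K$ by the binary symbol $C$. The postfix form is given by
$\pi(e):=e$ for $e\in K$ and $\pi(C(a,b)):=\pi(b)\pi(a)C$. We set $s<t$ if $\pi(s)$ precedes $\pi(t)$ lexicographically, where the letter $C$ is
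smaller than all constants. In every lexicographic ordering, proper initial segments count as smaller.

Each term has a unique representation
\[[e;a_1,\ldots,a_k]:=C(a_k,\ldots C(a_1,e)\ldots)\]
with $e\in K$ and $k\ge0$. We call the term \emph{ordered} if $a_1\ge\ldots\ge a_k$.

\begin{lem}[cf.\ Sections 2.1 and 2.2 of \cite{T18}]\label{complem}\mbox{}
\begin{enumerate}
\item[a)] Terms $[e;a_1,\ldots,a_k]$ are compared as the sequences $(e,a_1,\ldots,a_k)$ are, lexicographically. In particular $b<C(a,b)$.
\item[b)] If $b<t<C(a,b)$ and $t$ is ordered, then $t=C(a',b')$ for some $a'<a$ and some $b'$.
\end{enumerate}
\end{lem}
\pf Give constants the weight $1$ and $C$ the weight $-1$. Then $\pi(t)$ has weight $1$, and all its nonempty initial segments have positive weight.
If $\pi(s)$ is a proper initial segment of $\pi(t)$, the next letter of $\pi(t)$ is therefore a constant. Hence for all $s<t$ the words $\pi(s)C$
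and $\pi(t)C$ differ at some position, and at the first such position $\pi(s)C$ has the smaller letter. Part a) follows, because
$\pi([e;a_1,\ldots,a_k])=e\,\pi(a_1)C\cdots\pi(a_k)C$.

For part b) write $b=[e;a_1,\ldots,a_k]$. By part a) we have $t=[e;a_1,\ldots,a_k,a_{k+1},\ldots,a_l]$ with $l>k$ and $a_{k+1}<a$.
Then $a'=a_l\le a_{k+1}<a$.
\qed

These are the only properties of the ordering that Section \ref{compsec} uses, so we give them a name.

\begin{defi}\label{degsysdefi}
A {\bf degree system} is a linear ordering $(D,<)$, whose elements we call terms, together with a well-ordered subset of {\bf constants},
a length function $|\cdot|:D\to\om$, and an assignment of a {\bf degree} $\dg(c)\in D$ and a {\bf base} $\bs(c)\in D$ to each non-constant $c$.
For all non-constant $c,c'$ we require:
\begin{enumerate}
\item[(D1)] $\dg(c)$ and $\bs(c)$ are shorter than $c$, and $\bs(c)<c$.
\item[(D2)] If $\bs(c)<c'<c$, then $\dg(c')<\dg(c)$.
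\end{enumerate}
\end{defi}

By Lemma \ref{complem}, any set of ordered terms over $K$ that is closed under subterms is a degree system, with $\dg(C(a,b)):=a$ and
$\bs(C(a,b)):=b$.

\begin{defi}\label{pathdefi}
A {\bf path} is a sequence of terms $t_0,\ldots,t_k$ in which each $t_{i+1}$ is the degree or the base of the non-constant term $t_i$.
It is {\bf proper} if $k\ge1$. An entry is a {\bf record} if it is greater than all earlier entries. In particular, $t_0$ is a record.
For non-constant $c$, a {\bf \boldmath$c$-path\unboldmath} is a path that starts with $\dg(c)$ and has only entries greater than $c$.

A degree system is {\bf \boldmath$n$-bounded\unboldmath} if for all $c$ every $c$-path has at most $n$ records.
It is {\bf locally bounded} if for every term $q$ there is an $n$ such that for all $c$ every $c$-path with all entries below $q$ has at most $n$
records.
\end{defi}

\subsection{\boldmath The systems $\T_n$\unboldmath}

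\begin{defi}[\cite{T12} and Section 5 of \cite{T18}]\label{Tndefi}
A term $a$ is {\bf \boldmath$0$-built from below from ${<}c$\unboldmath} if $a<c$. It is {\bf \boldmath$(n+1)$-built from below from ${<}c$\unboldmath}
if every occurrence in $a$ of a subterm greater than $a$ is contained in, or equal to, an occurrence of a subterm that is $n$-built from below
from ${<}c$.

For $n\ge1$ the set $\T_n(K)$ of {\bf standard} terms contains the constants, and it contains $C(a,b)$ if and only if
\begin{enumerate}
\item $a,b\in\T_n(K)$,
\item $b$ is a constant or $a\le\dg(b)$, and
\item $a$ is $n$-built from below from ${<}C(a,b)$.
\end{enumerate}
We write $\T_n$ for $\T_n(\{0,\Om\})$, where $0<\Om$.
\end{defi}

In \cite{T12} the recursion in condition 3 starts from the terms $\le b$ instead of the terms ${<}C(a,b)$. That version defines a subset of $\T_n$,
so our results apply to it as well.

\begin{lem}\label{recordlem}
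A term $a$ is $n$-built from below from ${<}c$ if and only if every path that starts with $a$ and has only entries $\ge c$ has at most $n$ records.
\end{lem}
\pf The proof is by induction on $n$. For $n=0$ both sides say that $a<c$.

Let $a$ be $(n+1)$-built from below from ${<}c$, and let $t_0=a,\ldots,t_k$ be a path with entries $\ge c$. We may assume that it has a second
record $t_j$. Since $t_j>a$, some $t_i$ with $i\le j$ is $n$-built from below from ${<}c$. Every record other than $t_0$ is also a record of
$t_i,\ldots,t_k$, and by the i.h.\ there are at most $n$ of these.

Conversely, assume the bound $n+1$, and consider the path from $a$ to an occurrence of a subterm greater than $a$. If it has an entry below $c$,
the i.h.\ applies vacuously to that entry. Otherwise let $t$ be its first entry above $a$. Any path from $t$ with entries $\ge c$ gains one record
when we prefix the path from $a$ to $t$, so it has at most $n$ records, and the i.h.\ applies to $t$. In both cases we have found an entry that is
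$n$-built from below from ${<}c$.
\qed

The entries of a path from $\dg(c)$ are shorter than $c$, hence different from $c$. Thus a term belongs to $\T_n(K)$ if and only if all its
subterms are ordered and, for each non-constant subterm $c$, all $c$-paths have at most $n$ records. In particular, $\T_n(K)$ is an $n$-bounded
degree system.

\medskip
\noindent{\bf Example.} Let $w_0:=\Om$ and $w_{k+1}:=C(w_k,0)$. Then $w_0>w_1>w_2>\ldots$, so the ordered terms are not well-ordered.
For $k\ge1$ the $w_k$-path $w_{k-1},\ldots,w_0$ has $k$ records, and $w_k\in\T_n$ if and only if $k\le n$.

\subsection{\boldmath The main system $\T$\unboldmath}
In this subsection $K=\{0,\Om\}$.

\begin{lem}\label{prolonglem}
If $c$ is ordered, every $c$-path can be prolonged to a $c$-path that ends with $\Om$.
\end{lem}
\pf Lengths decrease along a path, so it suffices to prolong by one entry a $c$-path whose last entry $s$ is not $\Om$. Since $s>c$, we have $s\ne0$,
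say $s=C(a',b')$. The term $b'$ is shorter than $c$, so $b'\ne c$. If $b'>c$, append $b'$. Otherwise $b'<c<s$, and Lemma \ref{complem} gives
$\dg(c)<a'$. As $\dg(c)$ is the first entry of the path, we have $c<\dg(c)<a'$ and may append $a'$.
\qed

Let $\si(t)$ result from $t$ by substituting $C(\Om,0)$ for $\Om$.

\begin{lem}\label{embedlem}
The mapping $\si$ is strictly increasing, and $t\in\T_n$ if and only if $\si(t)\in\T_{n+1}$.
\end{lem}
\pf We have
\[\si([0;a_1,\ldots,a_k])=[0;\si(a_1),\ldots,\si(a_k)]\quad\mbox{ and }\quad\si([\Om;a_1,\ldots,a_k])=[0;\Om,\si(a_1),\ldots,\si(a_k)].\]
All values of $\si$ are thus below $\Om$. By Lemma \ref{complem} and induction on length, $\si$ is strictly increasing. Moreover, all subterms of $t$
are ordered if and only if all subterms of $\si(t)$ are. Assume that they are.

A non-constant subterm of $\si(t)$ is either $C(\Om,0)$, which lies in $\T_{n+1}$, or $\si(c)$ for a non-constant subterm $c$ of $t$.
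A $\si(c)$-path is the image of a $c$-path, possibly followed by $\Om$, so it has at most one more record. Conversely, prolong a given $c$-path by
Lemma \ref{prolonglem}, apply $\si$, and append $\Om$. The result is a $\si(c)$-path with at least one more record.
\qed

\begin{defi}[\cite{T12} and Section 5 of \cite{T18}]
The {\bf main system} $\T$ is the direct limit of the orderings $\T_n$ under $\si$. We regard each $\T_n$ as a subset of $\T$ and write $\Om_n$ for
its constant $\Om$, so that \[\Om_n=C(\Om_{n+1},0).\]
\end{defi}

Each element of $\T$ has a unique \emph{reduced} expression, that is, a term over $0,\Om_1,\Om_2,\ldots$ without a subterm $C(\Om_{n+1},0)$, $n\ge1$.
By Lemma \ref{embedlem}, standardness and comparison of such expressions can be decided in any sufficiently large $\T_N$. Hence $\T$ is primitive
recursive. The sequence $\Om_1<\Om_2<\ldots$ is cofinal in $\T$.

We make $\T$ a degree system with constants $0,\Om_1,\Om_2,\ldots$ by reading length, degree, and base off the reduced expression.
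Condition (D2) is inherited from the $\T_N$. Note that $\T_n$ is not an initial segment of $\T_{n+1}$. The well-foundedness of $\T$ therefore
requires more than that of the $\T_n$, and the next two lemmas supply what is needed.

\begin{lem}\label{localboundlem}
Let $j\ge1$. In $\T$, a $c$-path with all entries below $\Om_j$ has fewer than $j$ records. Hence $\T$ is locally bounded.
\end{lem}
\pf Choose $N\ge j$ with $c\in\T_N$. The given path is a $c$-path of $\T_N$, where we prolong it to one that ends with $\Om_N$.
For $j\le i\le N$ let $s_i$ be the first entry that is $\ge\Om_i$. It is a record and lies beyond the given path. If $i<N$, the entry $s$
preceding $s_i$ satisfies $0<s<\Om_i=C(\Om_{i+1},0)$. By Lemma \ref{complem} both immediate subterms of $s$ are below $\Om_{i+1}$, so $s_i<\Om_{i+1}$.
Thus $s_j,\ldots,s_N$ are $N-j+1$ distinct records. The prolonged path has at most $N$ records, which leaves at most $j-1$ for the given one.
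\qed

\begin{lem}\label{headlem}
There is a function $h:\T\to\T$ such that for all $t\in\T$:
\begin{enumerate}
\item[a)] $\dg(s)\le h(t)$ for every non-constant $s\le t$.
\item[b)] If $t<\Om_j$, then $h^m(t)\le\Om_{j+m-1}$ for some $m\ge1$, where $h^m$ is the $m$-th iterate of $h$.
\end{enumerate}
\end{lem}
\pf For large $N$ we have $t\in\T_N$ and $t<\Om_N$, so that $t=[0;a_1,\ldots,a_k]$ in $\T_N$. Set $h(t):=a_1$ if $k>0$, and $h(0):=0$.
This does not depend on $N$. For non-constant $s\le t$ we have $\dg(s)\le h(s)$ since $s$ is ordered, and $h(s)\le h(t)$ by Lemma \ref{complem}.

If $t<\Om_j=[0;\Om_{j+1}]$, then $h(t)<\Om_{j+1}$. Hence $h^m(t)<\Om_{j+m}$ for all $m$. If the reduced expression of $s$ has the form
$[\Om_i;\ldots]$, then $h(s)=\Om_{i+1}$. For every other $s\ne0$ the term $h(s)$ is shorter than $s$. So $h^m(t)$ is a constant for some $m\ge1$,
and a constant below $\Om_{j+m}$ is at most $\Om_{j+m-1}$.
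\qed

\section{Gaps and Connectivity Components}\label{compsec}
Throughout this section $D$ is a degree system. The letters $c,p,q,r,s,t$ denote its terms.

\subsection{Gaps and their degrees}
A \emph{cut} is a final segment of $D$, which we picture as the position immediately below that segment. Cuts are denoted by $u,v,x,y,z$.
We write $x<t$ if $t\in x$, and $t<x$ otherwise, and we write $x\le y$ if $y\subseteq x$. This orders terms and cuts together linearly, with a term
between any two distinct cuts. Intervals such as $(x,p)$ or $(u,v)$ always consist of terms. The infimum of a set of cuts is its union, and the
supremum is its intersection.

\begin{defi}
A {\bf gap} is a nonempty cut without a least element. A non-constant term $c$ is {\bf critical} for a gap $x$ if $\bs(c)<x<c$.
The {\bf degree} of $x$ is the cut
\[\partial x:=\{t\mid t\ge\dg(c)\mbox{ for some $c$ that is critical for }x\}.\]
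\end{defi}

Clearly, $D$ is well-ordered if and only if it has no gap. The infimum of a nonempty set of gaps is a gap. If $x$ is a gap and $p>x$, then $(x,p)$
is nonempty.

\begin{lem}\label{degreelem} Let $x$ be a gap.
\begin{enumerate}
\item[a)] Below every $p>x$ there is a term that is critical for $x$, and $\partial x$ is a gap.
\item[b)] For every $q>\partial x$ there is a $p>x$ such that each $t\in(x,p)$ starts a proper path whose last entry lies in $(\partial x,q)$ and
whose other entries lie in $(x,t]$.
\end{enumerate}
\end{lem}
\pf The constants are well-ordered, so there is a $p_0>x$ such that $(x,p_0)$ contains no constant. Starting from $t\in(x,p_0)$, pass to the base
for as long as the base is above $x$. By (D1) this ends at a critical term $c_t\in(x,t]$. If $c'<c$ are both critical, then $\bs(c)<c'<c$, so
$\dg(c')<\dg(c)$ by (D2). Part a) follows.

For part b) choose a critical $c$ with $\dg(c)\le q$ and set $p:=\min\{p_0,c\}$. For $t\in(x,p)$ we have $c_t<c$, hence
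$\partial x<\dg(c_t)<q$. Take the path from $t$ to $c_t$, followed by $\dg(c_t)$.
\qed

\subsection{The connectivity relation}

\begin{defi}\label{conndefi}
Let $u$ be a cut and $v,x,y$ be gaps. We write \[x\to_{u,v}y\] if for all $q>y$ and all $r>v$ there is a $p>x$ such that each $t\in(x,p)$ starts a
proper path that is contained in $(u,r)$ and ends in $(y,q)$. For $u\le v$ we set
\[R(u,v):=\{y\mid v\to_{u,v}y\}\quad\mbox{ and }\quad R^*(u,v):=R(u,v)\cup\{v\}.\]
\end{defi}

\begin{lem}\label{connlem}\mbox{}
\begin{enumerate}
\item[a)] If $x\to_{u,v}y$, then $u\le y\le v$, and $x\to_{u',v'}y$ for all cuts $u'\le u$ and gaps $v'\ge v$.
\item[b)] The relation $\to_{u,v}$ is transitive.
\item[c)] If $Y\ne\emptyset$ and $x\to_{u,v}y$ for all $y\in Y$, then $x\to_{u,v}\inf Y$.
\item[d)] If $u\le x\le v$ and $u\le\partial x\le v$, then $x\to_{u,v}\partial x$.
\item[e)] If $v'\in R^*(u,v)$ and $u\le u'\le v'$, then $R(u',v')\subseteq R(u,v)$ and $R^*(u',v')\subseteq R^*(u,v)$.
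\end{enumerate}
\end{lem}
\pf a) For all $q>y$ and $r>v$ the intervals $(y,q)$ and $(u,r)$ meet, so that $q>u$ and $r>y$. Hence $u\le y\le v$. The second claim is
immediate from the definition.

b) Let $x\to_{u,v}y\to_{u,v}z$, $q>z$, and $r>v$. The second relation yields some $p'>y$. Apply the first relation to $p'$ and $r$, and
concatenate the paths.

c) If $q>\inf Y$, then $q>y$ for some $y\in Y$, and $(y,q)\subseteq(\inf Y,q)$.

d) Given $q>\partial x$ and $r>v$, apply part b) of Lemma \ref{degreelem} to $\min\{q,r\}$ and replace the resulting $p$ by $\min\{p,r\}$.

e) This follows from parts a) and b).
\qed

\subsection{Climbs and loops}
We now show that two configurations of gaps produce many records. Both arguments start from a shortest term above a gap.

\begin{lem}\label{shortestlem}
Let $x$ be a gap, $p>x$, and let $c$ be of least length in $(x,p)$. If $c,t_1,\ldots,t_k$ is a proper path with all entries above $x$, then
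$t_1,\ldots,t_k$ is a $c$-path.
\end{lem}
\pf Each $t_i$ is shorter than $c$ and above $x$, so $t_i\ge p>c$. In particular $t_1\ne\bs(c)$, whence $t_1=\dg(c)$.
\qed

\begin{defi}\label{climbdefi}
A {\bf climb} from a gap $x$ with $k\ge0$ steps is a sequence of gaps $x=x_0<x_1<\ldots<x_k$ such that for each $i<k$ we have
$x_{i+1}=\partial y$ for some $y\in R^*(x,x_i)$.
\end{defi}

By parts a), b), and d) of Lemma \ref{connlem}, every climb satisfies
\begin{equation}\label{climbeq}
x_i\to_{x,x_{i+1}}x_{i+1}\quad\mbox{ for all }i<k.
\end{equation}

\begin{lem}\label{climblem}
Let $x_0,\ldots,x_k$ be a climb from $x$ with $k\ge1$, and let $q>x_k$. Then for some $c$ there is a $c$-path with at least $k$ records and all
entries below $q$.
\end{lem}
\pf Set $r_k:=p_k:=q$ and choose terms $r_i$ with $x_i<r_i<x_{i+1}$ for $1\le i<k$. Descending from $i=k-1$ to $i=0$, use (\ref{climbeq}) to choose
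$p_i>x_i$ such that each term in $(x_i,p_i)$ starts a proper path within $(x,r_{i+1})$ that ends in $(x_{i+1},p_{i+1})$.

Let $c$ be of least length in $(x,p_0)$, and concatenate $k$ such paths, beginning at $c$. By Lemma \ref{shortestlem}, deleting the initial entry $c$
leaves a $c$-path, and its entries are below $q$. For $1\le i\le k$ its first entry above $x_i$ is a record. This entry occurs within the first $i$
pieces and so lies in $(x_i,r_i)$. These $k$ intervals are disjoint.
\qed

\begin{lem}\label{looplem}
Let $x,v$ be gaps such that $v\to_{x,v}x$, and such that $x=v$ or $x\to_{x,v}v$. Then $D$ is not locally bounded.
\end{lem}
\pf By transitivity $v\to_{x,v}v$. Fix $q_0>v$ and let $k\ge1$ be arbitrary. Choose terms $q_0>q_1>\ldots>q_k>v$ such that for $i<k$ each term in
$(v,q_{i+1})$ starts a proper path within $(x,q_i)$ that ends in $(v,q_i)$. If such a path ends below $q_{i+1}$, we can append another one. Since
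lengths decrease, this can happen only finitely often. Therefore, for each $i<k$:
\begin{quote}
$(*)_i$\quad Each term in $(v,q_{i+1})$ starts a proper path within $(x,q_i)$ that ends in $[q_{i+1},q_i)$.
\end{quote}
Next choose $p>x$ such that each term in $(x,p)$ starts a path within $(x,q_k)$ that ends in $(v,q_k)$. If $x=v$, take $p:=q_k$ and paths with one
entry. Otherwise use $x\to_{x,v}v$.

Let $c$ be of least length in $(x,p)$. Follow such a path from $c$ and continue it by $(*)_{k-1},\ldots,(*)_0$, in this order. After deleting $c$ we
have a $c$-path below $q_0$, by Lemma \ref{shortestlem}. For each $i<k$, its first entry $\ge q_{i+1}$ is a record and lies in $[q_{i+1},q_i)$.
So there are at least $k$ records, while $q_0$ does not depend on $k$.
\qed

\noindent{\bf Example.} Let $D$ consist of all terms over $\{0,\Om\}$ whose subterms are all ordered, and let $x$ be the final segment generated by
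the terms $w_k$ of the previous example. Each $w_{k+1}$ is critical for $x$ and has degree $w_k$. Hence $\partial x=x$ and $x\to_{x,x}x$,
the simplest instance of Lemma \ref{looplem}.

\subsection{Components}

\begin{defi}\label{compdefi}
A {\bf component} is a pair $\pair{u}{v}$ of a cut $u$ and a gap $v\ge u$ such that
\[u\le\partial y\le v\quad\mbox{ for all }y\in R^*(u,v).\]
A component $\pair{u'}{v'}$ is a {\bf subcomponent} of $\pair{u}{v}$, written $\pair{u'}{v'}\sqsubseteq\pair{u}{v}$, if $u\le u'$ and
$v'\in R^*(u,v)$.
\end{defi}

By parts a) and e) of Lemma \ref{connlem}, $\sqsubseteq$ is a partial ordering, and a subcomponent satisfies $u\le u'\le v'\le v$.
There is a term between any two distinct cuts, so for a proper subcomponent the interval $(u',v')$ is a proper subset of $(u,v)$.

If $\pair{u}{v}$ is a component, parts b) and d) of Lemma \ref{connlem} give
\begin{equation}\label{closedeq}
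\partial y\in R(u,v)\quad\mbox{ for all }y\in R^*(u,v).
\end{equation}
In particular $R(u,v)\ne\emptyset$. By part c) of that lemma $R(u,v)$ has a least element, which we call the \emph{root} of the component.

\begin{lem}\label{steplem}
Let $D$ be locally bounded, and let $\pair{u}{v}$ be a component with root $x$.
\begin{enumerate}
\item[a)] If $u<x$, then $\pair{x}{v}$ is a proper subcomponent of $\pair{u}{v}$.
\item[b)] If $u=x$, then the number of steps of climbs from $u$ has a maximum. If $v'$ is the last element of any climb attaining it, then
$\pair{u}{v'}$ is a proper subcomponent of $\pair{u}{v}$.
\end{enumerate}
\end{lem}
\pf a) We have $x\le v$. Let $y\in R^*(x,v)\subseteq R^*(u,v)$. By (\ref{closedeq}), $\partial y\in R(u,v)$, so $x\le\partial y\le v$.

b) Every element of a climb $x_0,\ldots,x_k$ from $x$ lies in $R(x,v)$. For $x_0$ this holds because $x$ is the root. If $x_i\in R(x,v)$, then
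$R^*(x,x_i)\subseteq R^*(x,v)$, and $x_{i+1}\in R(x,v)$ by (\ref{closedeq}). All climbs from $x$ therefore stay below any fixed term $q>v$.
By Lemma \ref{climblem} and local boundedness, the number of their steps is bounded.

Let $v'\in R(x,v)$ be the last element of a longest climb, and let $y\in R^*(x,v')$. Then $\partial y\in R(x,v)$ as before, so $\partial y\ge x$.
Also $\partial y\le v'$, since otherwise $\partial y$ would prolong the climb. Hence $\pair{x}{v'}$ is a subcomponent of $\pair{x}{v}$.

Suppose that $v'=v$. By (\ref{climbeq}) and Lemma \ref{connlem}, either $x=v$ or $x\to_{x,v}v$. We also have $v\to_{x,v}x$, because $x$ is the root.
This contradicts Lemma \ref{looplem}.
\qed

\begin{lem}\label{limitlem}
Let $\{\pair{u_i}{v_i}\mid i\in J\}$ be a nonempty $\sqsubseteq$-chain of components, $u:=\sup_i u_i$, and $v:=\inf_i v_i$. Then $\pair{u}{v}$ is a
subcomponent of every $\pair{u_i}{v_i}$.
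\end{lem}
\pf The cut $v$ is a gap. Fix $i\in J$. Either $v=v_i$, or $v$ is the infimum of those $v_j$ that are below $v_i$, all of which lie in $R(u_i,v_i)$.
By part c) of Lemma \ref{connlem} we obtain $v\in R^*(u_i,v_i)$, and in particular $u_i\le v$. As $i$ was arbitrary, $u\le v$.

Now let $y\in R^*(u,v)$. For every $i$ we have $y\in R^*(u_i,v_i)$ by part e) of Lemma \ref{connlem}, hence $u_i\le\partial y\le v_i$.
Therefore $u\le\partial y\le v$.
\qed

\section{The Well-Ordering \boldmath$\T$\unboldmath}\label{mainsec}

\subsection{Well-foundedness}

\begin{lem}\label{startlem}
Let $D$ be an $n$-bounded degree system or the main system $\T$. If $D$ has a gap, then it has a component.
\end{lem}
\pf Let $x$ be the least gap, that is, the infimum of all gaps. It suffices to find a climb from $x$ that cannot be prolonged. Indeed, let $v$ be its
last element and $y\in R^*(x,v)$. Then $\partial y\ge x$ by the choice of $x$, and $\partial y\le v$ by the choice of the climb. So $\pair{x}{v}$ is a
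component.\\[2mm]
{\bf Case 1:} $D$ is $n$-bounded. By Lemma \ref{climblem} every climb has at most $n$ steps, and we take a longest one.\\[2mm]
{\bf Case 2:} $D=\T$. For a gap $y$ let $\rk(y)$ be the least $j\ge1$ with $y<\Om_j$. By Lemmas \ref{localboundlem} and \ref{climblem}, every climb
$x_0,\ldots,x_k$ from $x$ satisfies $\rk(x_k)-k\ge1$. Fix a climb for which this difference is minimal, and set $j:=\rk(x_k)$.
Choose $t\in(x_k,\Om_j)$, and by Lemma \ref{headlem} choose $m\ge1$ with $h^m(t)\le\Om_{j+m-1}$.

In any climb, $x_i<s$ implies $x_{i+1}<h(s)$. To see this, write $x_{i+1}=\partial y$ with $y\le x_i$. By Lemma \ref{degreelem} some $c<s$ is critical
for $y$, and then $\partial y<\dg(c)\le h(s)$.

A prolongation of the fixed climb by $m$ steps would thus satisfy $x_{k+m}<h^m(t)\le\Om_{j+m-1}$, so that
\[\rk(x_{k+m})-(k+m)\le j-k-1,\]
against minimality. Hence every prolongation adds fewer than $m$ steps, and we take a longest one.
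\qed

\begin{theo}\label{generaltheo}
Every $n$-bounded degree system is well-ordered. In particular, so is $\T_n(K)$ for every $n\ge1$ and every well-ordered set $K$.
The main system $\T$ is well-ordered.
\end{theo}
\pf All these systems are locally bounded, $\T$ by Lemma \ref{localboundlem}. If one of them had a gap, it would have a component by
Lemma \ref{startlem}. By Lemma \ref{limitlem} and Zorn's lemma it would then have a $\sqsubseteq$-minimal component, contradicting Lemma \ref{steplem}.
\qed

\subsection{\boldmath Tracking chains and $\Sigma_1$-elementarity\unboldmath}
To obtain the upper bound we replace Zorn's lemma by one instance of $\Sigma_1$-elementarity. For $Z\subseteq\om$, the hyperjump $\HJ(Z)$ is the set of
indices of well-founded $Z$-recursive trees on $\om$. We use the following standard facts.

\begin{prop}[cf.\ \cite{Ba75,Sa90}, and \cite{P98,S09} for the formalization]\label{hjprop}
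The following is provable in $\kpl$.
\begin{enumerate}
\item[a)] $\HJ(Z)$ exists for every $Z\subseteq\om$. Every $\Sigma^1_1(Z)$ set of integers is recursive in $\HJ(Z)$, and every nonempty
$\Sigma^1_1(Z)$ class of subsets of $\om$ has a member recursive in $\HJ(Z)$ (Kleene's basis theorem). Both statements hold uniformly in $Z$ and in
number parameters.
\item[b)] Let $A$ be an admissible set with $\om,Z\in A$. A $Z$-recursive tree is well-founded if and only if it has an ordinal-valued rank function
in $A$. Hence $\HJ(Z)$ is definable over $A$ from $Z$, by a formula that depends on neither $A$ nor $Z$.
\end{enumerate}
\end{prop}

The proof of part b) needs only finitely many axioms of Kripke-Platek set theory to hold in $A$. We call a transitive set \emph{adequate} if it
contains $\om$ as an element and satisfies these axioms. Adequacy is a $\Delta_0$-property, and part b) holds for all adequate sets.

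From now on $D=\T$, and terms are identified with their codes in $\om$. Being a gap, the operation $\partial$, and the relation $x\to_{u,v}y$ are
arithmetical in the cuts involved. Being a component is $\Pi^1_1$. The root of a component $\pair{u}{v}$ is the set
\[\{t\mid\mbox{there is a gap $y<t$ with }v\to_{u,v}y\},\]
which is $\Sigma^1_1(u,v)$. The statement that $z$ is the last element of a climb from $x$ with $k$ steps is $\Sigma^1_1$ in $x$, $z$, and $k$.

Apart from the given chain in Lemma \ref{limitlem}, Section \ref{compsec} and Lemma \ref{startlem} form infima only of $\Sigma^1_1$ classes of gaps.
They take minima and maxima only of $\Sigma^1_1$ sets of integers. Their proofs are therefore valid in $\kpl$.

\begin{defi}\label{gammadefi}
We code a pair $Z=\pair{u}{v}$ of subsets of $\om$ by a single subset of $\om$ and set $I(Z):=u\setminus v$. For a component, this is the
interval $(u,v)$.

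For a component $Z$ let $\Gamma(Z)$ be the proper subcomponent given by Lemma \ref{steplem}. In part b) of that lemma, $v'$ is the member that
Proposition \ref{hjprop}~a) selects from the class of last elements of longest climbs from $u$.
\end{defi}

The root of $Z$ is recursive in $\HJ(Z)$. In the case where it equals $u$, so are the set of possible numbers of steps and the gap $v'$. Hence one
arithmetical formula defines $\Gamma(Z)$ from $Z$ and $\HJ(Z)$, and we use that formula to define $\Gamma(Z)$ for all $Z\subseteq\om$.
By part b) of Proposition \ref{hjprop} there is a formula $\theta$ such that
\begin{equation}\label{thetaeq}
\Gamma(Z)=\{i\in\om\mid A\models\theta(Z,i)\}\quad\mbox{ whenever $A$ is adequate and }Z\in A.
\end{equation}

\begin{defi}\label{tcdefi}
A {\bf tracking chain} from $Z_0$ is a sequence $(Z_\xi)_{\xi<\beta}$ of pairs $Z_\xi=\pair{u_\xi}{v_\xi}$ such that, for indices below $\beta$,
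\[Z_{\xi+1}=\Gamma(Z_\xi)\quad\mbox{ and }\quad
Z_\lambda=\Big\langle\bigcap_{\xi<\lambda}u_\xi,\;\bigcup_{\xi<\lambda}v_\xi\Big\rangle\mbox{ for limit ordinals }\lambda.\]
\end{defi}

By induction, two tracking chains from $Z_0$ agree on their common domain.

\medskip
\noindent{\bf Proof of Theorem \ref{maintheo}.}
We work in $\kpl+\St$, fix $\al$ as in $\St$, and assume toward a contradiction that $\T$ has a gap.

\medskip
\emph{\underline{Proof map.}} Claim \ref{existclaim} provides a tracking chain of components of length $\al+2$. It equips the ordinal $\al+2$ with
unary predicates $E_t$, $t\in\T$, where $E_t(\xi)$ means $t\notin I(Z_\xi)$. Claim \ref{incomprclaim} shows that the set $\{\al+1\}$ is incompressible
with respect to one of these predicates. Claim \ref{copyclaim} uses $\Sigma_1$-elementarity to copy it below $\al$ nevertheless.

\begin{claim}\label{existclaim}
There are a component $Z_0\in L_\al$ and a tracking chain $(Z_\xi)_{\xi\le\al+1}$ from $Z_0$ such that $(Z_\xi)_{\xi\le\al}\in L_{\al^+}$.
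All $Z_\xi$ are components, and $Z_\eta\sqsubseteq Z_\xi$ for $\xi\le\eta$.
\end{claim}
\pf Every $Z\subseteq\om$ in $L_\al$ belongs to an admissible $L_\gamma$ with $\om<\gamma<\al$. Then $\HJ(Z)$ and $\Gamma(Z)$ belong to $L_{\gamma+1}$.
So $L_\al$ is closed under $\HJ$ and $\Gamma$, and by (\ref{thetaeq}) the restriction of $\Gamma$ to $L_\al$ is $\Sigma_1$-definable over $L_\al$.

The least gap is a $\Sigma^1_1$ set of integers. Each of the two climbs chosen in Case 2 of Lemma \ref{startlem} comes from a nonempty class that is
$\Sigma^1_1$ in the objects chosen before it and in number parameters. By Proposition \ref{hjprop} we thus find a component $Z_0$ in $L_\al$.

By $\Sigma$-recursion in the admissible set $L_\al$, the tracking chain $(Z_\xi)_{\xi<\al}$ exists and is definable over $L_\al$. So is $Z_\al$,
whence $(Z_\xi)_{\xi\le\al}\in L_{\al^+}$. Set $Z_{\al+1}:=\Gamma(Z_\al)$.

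The last assertion follows by induction on $\eta$ from Lemmas \ref{steplem} and \ref{limitlem}. Set induction suffices for this: by
Proposition \ref{hjprop}, the $\Pi^1_1$-statement that $Z_\eta$ is a component can be evaluated in any admissible set that contains the chain.
\qed

\begin{claim}\label{incomprclaim}
There is a term $t$ such that $E_t(\al+1)$ holds and $E_t(\xi)$ fails for all $\xi\le\al$.
\end{claim}
\pf Since $Z_{\al+1}$ is a proper subcomponent of $Z_\al$, there is a $t\in I(Z_\al)\setminus I(Z_{\al+1})$. For $\xi\le\al$ we have
$I(Z_\al)\subseteq I(Z_\xi)$.
\qed

\begin{claim}\label{copyclaim}
For every term $t$, if $E_t(\al+1)$ holds, then $E_t(\xi+1)$ holds for some $\xi<\al$.
\end{claim}
\pf Consider the following statement with parameters $\om,Z_0,t\in L_\al$.
\begin{quote}
There are an adequate set $A$, an ordinal $\xi\in A$, and a sequence $(Y_\eta)_{\eta\le\xi}\in A$ such that, with $\Gamma$ evaluated over $A$ by
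$\theta$, the sequence is a tracking chain from $Z_0$ and $t\notin I(\Gamma(Y_\xi))$.
\end{quote}
All quantifiers after the first are bounded by $A$, so the statement is $\Sigma_1$. Note that it does not require $\Gamma(Y_\xi)$ to be an element of
$A$. It holds in $L_{\al^++1}$, with witnesses $A=L_{\al^+}$ and $(Z_\eta)_{\eta\le\al}$. By $\St$ it holds in $L_\al$. For witnesses in $L_\al$ we have
$\xi<\al$, and by (\ref{thetaeq}) the sequence really is a tracking chain from $Z_0$. Hence $Y_\xi=Z_\xi$ and $t\notin I(Z_{\xi+1})$.
\qed

\noindent Claims \ref{incomprclaim} and \ref{copyclaim} contradict each other. So $\T$ has no gap, and Theorem \ref{maintheo} is proved.
\qed

\noindent{\bf Proof of Corollary \ref{maincor}.}
By Theorem \ref{maintheo}, $\kpl+\St$ proves that the primitive recursive ordering $\T\cdot\om+1$ is a well-ordering. Its order type exceeds that of
$\T$. It also exceeds the sum of the order types of the $\T_n$, since each $\T_n$ embeds into $\T$.

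It remains to see that the theorems of $\kpl+\St$ in the language of second order arithmetic are provable in $\pica{2}$. The latter theory proves that
there is a countable coded $\beta_2$-model, that is, an $\om$-model that is correct for $\Sigma^1_2$-formulas (Theorems VII.6.9 and VII.7.4 of
\cite{S09}). Interpret sets by well-founded trees as in Section VII.3 of \cite{S09}. This interpretation preserves statements of second order arithmetic,
validates $\kpl$, and translates $\Sigma_1$-formulas into $\Sigma^1_2$-formulas. The $\beta_2$-model therefore yields a transitive set
$M\prec_{\Sigma_1}V$. Such an $M$ is admissible and a union of admissible sets, and its height $\al$ satisfies $L_\al\prec_{\Sigma_1}L$.
Hence $\al$ witnesses $\St$.
\qed

\end{document}
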